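\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\dt}{\Delta t}
\newcommand{\ve}{\varepsilon}

\title{Divergence of Beck's Method and the Optimal Look-Ahead for the Inverse Heat Conduction Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze Beck's sequential method for the inverse heat conduction problem. This method recovers a surface flux step by step, using measurements from a window of length $R$ ahead of the current time. Combining the Laplace transform with the positivity of the kernel, we prove that it is not a convergent regularization method. As $R\to0$ it diverges for smooth exact data, and it amplifies data errors by the factor $\exp\bigl((1+o(1))L^2T/(4R(R+\dt))\bigr)$, where $L$ is the depth of the sensor, $T$ the final time and $\dt$ the time step. We then determine how much future data a sequential method needs. At noise level $\delta$, let $R=\beta L^2/\log(1/\delta)$. For $\beta>1/\pi$, an explicit linear method recovers $H^p$ fluxes with the optimal error $(\log 1/\delta)^{-2p}$. For $\beta<1/\pi$, the best error of any method is of order $(\log 1/\delta)^{-p}$.
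\end{abstract}

\noindent\textbf{Key words.} Inverse heat conduction, Beck's method, Sequential regularization, Volterra equation, Laplace transform.

\section{Introduction}

The sequential function specification method was introduced by Beck \cite{Beck} to recover the heat flux on an inaccessible surface from temperatures recorded inside the body. It is a standard engineering method for this inverse heat conduction problem (IHCP) \cite{BBS}. In each time step, the flux is frozen over a short window of future times and fitted to the measurements in that window. Lamm \cite{Lamm95,Lamm96} proved convergence, as the window shrinks, for Volterra equations whose kernel does not vanish at the origin. For kernels with a zero of finite order, the theory needs a stability condition on the weights of the fit. Ring and Prix \cite{RP} showed that no positive weights satisfy this condition for $\nu$-smoothing operators with $\nu\ge5$, and Lamm \cite{Lamm05} obtained convergence for every finite $\nu$ with signed weights. The kernel of the IHCP vanishes to infinite order, so none of these results applies to it; see the survey \cite{Lamm00}. It is known from practice that short windows produce oscillations, and stability criteria that can be evaluated for given parameters are studied in \cite{Rein,Liu}. To our knowledge, it has remained open whether the method converges for the problem it was designed for. In this paper we prove that it does not, and we find the exact rate of divergence.

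When the whole record is used at once, the IHCP is well understood. Filtering methods were analyzed in \cite{Car,SE} and optimal error bounds in \cite{Tau}, and such solvers have been made sequential by windowing the data \cite{Bern}. We determine the shortest look-ahead that is compatible with the optimal order, including the constant.

Our main tool comes from the analysis of Dirichlet--Neumann waveform relaxation by Gander, Kwok and Mandal \cite{GKM1,GKM2}; see \cite{BGKL} for recent developments. They observed that the hyperbolic quotients which arise from the heat equation are Laplace transforms of nonnegative kernels. These kernels are therefore controlled by the transform on the real axis, and at short times by complementary error functions. They deduce that an iteration converges. We use the same information to force a transform to have complex zeros, by the principle of Yang and Lee \cite{YL} that zeros accumulate where a limit of logarithms fails to be analytic.

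Our guiding example is the rod
\begin{equation}\label{rod}
w_t=w_{xx}\quad(0<x<\ell,\ t>0),\qquad w(x,0)=0,\qquad w_x(\ell,t)=0 .
\end{equation}
The unknown $u$ is the flux $-w_x(0,t)$ or the temperature $w(0,t)$, and one measures $f(t)=w(L,t)$ at a depth $0<L\le\ell$. Then $f=k*u$, where the Laplace transform of $k$ is, respectively,
\begin{equation}\label{kernels}
\hat k(s)=\frac{\cosh((\ell-L)\sqrt s)}{\sqrt s\,\sinh(\ell\sqrt s)}
\qquad\text{or}\qquad
\hat k(s)=\frac{\cosh((\ell-L)\sqrt s)}{\cosh(\ell\sqrt s)} .
\end{equation}
We allow $\ell=\infty$, which gives $e^{-L\sqrt s}/\sqrt s$ and $e^{-L\sqrt s}$. Put $\kappa=L^2/4$, and let $\varphi(t)=\int_0^tk$ be the step response, with $\varphi=0$ for $t<0$. We use only the following properties.
\begin{itemize}
\item[(K1)] $k\ge0$ is continuous on $[0,\infty)$, $\hat k(1)<\infty$, and $t\log\varphi(t)\to-\kappa$ as $t\downarrow0$.
\item[(K2)] $t^2k(t)/\varphi(t)\to\kappa$ as $t\downarrow0$, and $k/\varphi$ is bounded on $[1,\infty)$.
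\item[(K3)] $\hat k(s)\neq0$ and $\bigl|\log|\hat k(s)|+L\re\sqrt s\bigr|\le C\log(2+|s|)$ for $\re s\ge1$.
\end{itemize}
All three hold for \eqref{kernels}. Indeed, (K3) can be read off the formulas, and $k\ge0$ by the maximum principle. The method of images shows that $k$ is bounded and that $k(t)\sim c\,t^{-\alpha}e^{-\kappa/t}$ as $t\downarrow0$, with $\alpha=1/2$ or $3/2$. Integration gives $\varphi(t)\sim t^2k(t)/\kappa$.

Section \ref{S2} describes Beck's method and states the divergence result. Section \ref{S3} gives a convergent sequential method and states the result on the look-ahead. We collect auxiliary results in Section \ref{S4} and prove the two theorems in Section \ref{S5}. Section \ref{S6} extends the divergence result to higher dimensions.

\section{Beck's method for the IHCP}\label{S2}

\subsection{Motivation}

The simplest sequential method matches one measurement per time step. Its errors obey a recurrence with the coefficients $\varphi(\dt),\varphi(2\dt),\dots$. Keeping only the first two suggests a growth factor $\varphi(2\dt)/\varphi(\dt)$ per step. A window of length $R$ should improve this to
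\[
\frac{\varphi(R+\dt)}{\varphi(R)}\approx e^{\sigma_*\dt},\qquad \sigma_*:=\frac{\kappa}{R(R+\dt)} .
\]
This argument is only heuristic, since the neglected coefficients are larger than the ones that were kept. We shall prove that it nevertheless gives the correct rate.

\subsection{Beck's algorithm}

Let $t_n=n\dt$, choose a number $r\ge1$ of future steps, and put $R=r\dt$. We always assume $R\le1$. The approximation $v$ has the value $v_n$ on $[t_n,t_{n+1})$, and $v_{-1}=0$. Given $v_0,\dots,v_{n-1}$, the value $v_n$ minimizes
\[
\sum_{j=1}^r\Bigl(f(t_{n+j})-\sum_{i=0}^n(v_i-v_{i-1})\varphi(t_{n+j}-t_i)\Bigr)^2 .
\]
The normal equation is
\begin{equation}\label{normal}
\sum_{i=0}^n(v_i-v_{i-1})\psi(t_{n-i})=\int f(t_n+\rho)\,d\eta(\rho),
\qquad \psi(t):=\int\varphi(t+\rho)\,d\eta(\rho),
\end{equation}
where $\eta$ is the probability measure on $t_1,\dots,t_r$ with weights proportional to $\varphi(t_j)$. We also include Lamm's continuous version \cite{Lamm95}, which we refer to as the case $\dt=0$:
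\begin{equation}\label{cont}
\psi(0)v(t)+\int_0^t\psi'(t-\tau)v(\tau)\,d\tau=\int f(t+\rho)\,d\eta(\rho).
\end{equation}
Here $d\eta$ is proportional to $\varphi(\rho)\,d\rho$ on $(0,R)$.

More generally, we allow any probability measure $\eta$ on $[0,R]$, carried by $t_1,\dots,t_r$ if $\dt>0$, such that
\begin{equation}\label{weights}
\eta\bigl([(1-\ve)R,R]\bigr)\ge\mu(\ve)>0\qquad(0<\ve<1)
\end{equation}
for a fixed function $\mu$. All nondecreasing weights, including Beck's, satisfy \eqref{weights} with $\mu(\ve)=\ve$.

To treat both versions together, let $[t]$ be the largest grid point not exceeding $t$. If $\dt=0$, every $t\ge0$ counts as a grid point. Put $\Psi(t)=\psi([t])$ for $t\ge0$ and $\Psi(t)=0$ for $t<0$. Then $m=d\Psi$ is a positive measure with an atom $\psi(0)>0$ at the origin, and both \eqref{normal} and \eqref{cont} read
\begin{equation}\label{beck}
(m*v)(t)=(Ff)(t):=\int f([t]+\rho)\,d\eta(\rho),\qquad 0<t<T .
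\end{equation}
This is a triangular system or a Volterra equation of the second kind. It has a unique solution $v=:Bf$ for every $f\in C[0,T+1]$.

\subsection{Convergence analysis}

Throughout, $T>0$ is fixed, and $o(1)$ refers to $R\to0$, uniformly in $\dt$ and $\eta$. Note that $\kappa/(2R^2)\le\sigma_*\le\kappa/R^2$. The following theorem and its corollary are proved in Section \ref{S5}.

\begin{theorem}[Divergence of Beck's method]\label{T1}
Assume {\rm(K1)}.
\begin{itemize}
\item[\rm(a)] The response to the constant data error $1$ satisfies
\[
\|B1\|_{L^1(0,T)}\ge e^{(1-o(1))\sigma_*T}.
\]
If {\rm(K2)} holds, the exponent is exact: $\|Bf\|_{L^2(0,T)}\le e^{(1+o(1))\sigma_*T}\|f\|_\infty$ for all $f$.
\item[\rm(b)] Let $\dt=0$ or $r\ge2$. Let $u\in C^1[0,T+1]$ with $u'(0)\ne0$, and put $u_\Delta(t)=u([t])$. Then
\[
\|B(k*u_\Delta)-u\|_{L^1(0,T)}\ge e^{(1-o(1))\sigma_*T}.
\]
\item[\rm(c)] Take any sequence of parameters with $R\to0$ and with $\dt=0$ or $r\ge2$. Then $B(k*u)$ is unbounded in $L^1(0,T)$ for all $u\in C^\infty[0,T+1]$ outside a meagre set.
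\end{itemize}
\end{theorem}

\begin{corollary}\label{C1}
Assume {\rm(K1)}. There is no sequence of parameters with $\dt=0$ or $r\ge2$ along which $B(k*u)\to u$ in $L^1(0,T)$ for all smooth $u$. For $\dt=0$ and $u(t)=t$, the error has a positive lower bound independent of $R$.
\end{corollary}

\begin{remark}
The data in (b) are free of noise. For $\dt>0$ they are also free of discretization error. The theorem does not conflict with the successful use of a fixed, sufficiently long window. It shows that the accuracy cannot be improved indefinitely, however good the measurements are.
\end{remark}

\section{Sequential methods with a short look-ahead}\label{S3}

A \emph{method with look-ahead} $R\in[0,1]$ is a map $S:L^2(0,T+1)\to L^2(0,T)$, not necessarily linear, such that for every $t\le T$ the restriction of $Sf$ to $(0,t)$ depends only on the restriction of $f$ to $(0,t+R)$. We write
\[
\lambda=\log(1/\delta),\qquad R=\beta L^2/\lambda ,
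\]
where $\delta$ is the noise level and $\beta\ge0$ is fixed.

\subsection{Sequential algorithm}

For $\re s>0$ and parameters $K,\Lambda>0$, define
\begin{equation}\label{G}
g(s)=\frac{2s}{\pi}\int_1^\infty\frac{\sqrt\xi-1}{s^2+\xi^2}\,d\xi,\qquad
\Omega=\frac{2K^2}{\Lambda^2},\qquad G(s)=e^{-Kg(s/\Omega)} .
\end{equation}
The function $g$ extends holomorphically to $|s|<1$, where it is odd. There $g(ix)=i\gamma(x)$ for real $x$, with $\gamma$ real and $\gamma'(0)=2/\pi$. The filter $G$ thus delays low frequencies by
\begin{equation}\label{delay}
D:=K\gamma'(0)/\Omega=\Lambda^2/(\pi K).
\end{equation}
The relation between attenuation and delay that we use here is Bode's \cite{Bode}.

Let $\beta>1/\pi$. Choose $\ve\in(0,1)$ with $(1+\ve)^2<\pi\beta(1-\ve)$, and set $\Lambda=(1+\ve)L$ and $K=(1-\ve)\lambda$. Then $D/R<1$ does not depend on $\delta$, so we can fix $x_0,\vartheta\in(0,1)$ with
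\begin{equation}\label{x0}
\frac DR\,\frac{|\gamma'(x)|}{\gamma'(0)}\le\vartheta\qquad(|x|\le x_0).
\end{equation}
Fix an even real function $\chi\in C_c^\infty(-x_0,x_0)$ that equals $1$ near $0$, and put
\[
b(t)=\frac{\Omega}{2\pi}\int\chi(x)\,e^{i(\Omega tx+K\gamma(x))}\,dx .
\]
Given the data $f^\delta$, extended by zero, the algorithm computes $y$ and then $v$ from
\begin{equation}\label{alg}
\hat y(s)=\frac{G(s-1)}{\hat k(s)}\,\hat f^\delta(s),\qquad
v(t)=\int_{-R}^\infty e^\tau b(\tau)\,y(t-\tau)\,d\tau .
\end{equation}
The first step is a causal convolution. The second looks ahead by $R$ and undoes the delay.

\subsection{Convergence analysis}

Let $p\ge1$ be an integer, and let $\mathcal U$ be the set of $u\in H^p(\mathbb R)$ with $\|u\|_{H^p}\le1$ and $u=0$ for $t<0$. The best worst-case error is
\[
E(\delta,R)=\inf_S\ \sup\bigl\{\|Sf^\delta-u\|_{L^2(0,T)}:\ u\in\mathcal U,\ \|f^\delta-k*u\|_{L^2(0,T+1)}\le\delta\bigr\},
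\]
where $S$ ranges over all methods with look-ahead $R$. The next theorem is also proved in Section \ref{S5}.

\begin{theorem}[Optimal look-ahead]\label{T2}
Assume {\rm(K1)} and {\rm(K3)}. As $\delta\to0$,
\[
E(\delta,\beta L^2/\lambda)\asymp
\begin{cases}\lambda^{-2p},&\beta>1/\pi,\\ \lambda^{-p},&0\le\beta<1/\pi,\end{cases}
\]
with constants depending on $k,T,p,\beta$. For $\beta>1/\pi$ the order is attained by \eqref{alg}, and no method has a better order even if it uses all the data.
\end{theorem}

\begin{remark}
A flux that is switched on abruptly produces a signal of size $e^{-(\kappa+o(1))/R}$ after time $R$. This would suggest the threshold $\beta=1/4$. The true threshold is larger, because a suitably oscillating flux stays hidden for longer.
\end{remark}

\section{Auxiliary results}\label{S4}

We denote the Fourier transform by $\tilde y(\omega)=\int e^{-i\omega t}y(t)\,dt$. By the Paley--Wiener theorem, a bounded holomorphic function in $\re s>\sigma$ is the symbol of a causal operator on $e^{\sigma t}L^2(\mathbb R)$, whose norm is the supremum of its modulus. In Lemmas \ref{Lpos}--\ref{Lfree} we assume (K1) and write
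\[
H(s)=\int_{[0,\infty)}e^{-st}\,dm(t)=s\int_0^\infty e^{-st}\Psi(t)\,dt .
\]
For $\dt>0$ this means $H(s)=(1-\zeta)\sum_{n\ge0}\psi(t_n)\zeta^n$ with $\zeta=e^{-s\dt}$.

\begin{lemma}[Positivity]\label{Lpos}
For $\re s\ge1$ we have $|H(s)|\le H(\re s)\le e\,\hat k(1)$. For real $\sigma\ge1$ and $t\ge0$ we have $H(\sigma)\ge e^{-\sigma t}\Psi(t)$.
\end{lemma}
\begin{proof}
The measure $m$ is positive, $m([0,t])=\Psi(t)$, and $H(1)\le\int_0^\infty e^{-t}\varphi(t+R)\,dt\le e^R\hat k(1)$.
\end{proof}

\begin{lemma}[Short times]\label{Lshort}
For every $A>0$, $\log\psi(t)=-(\kappa+o(1))/(t+R)$ uniformly for $0\le t\le AR$.
\end{lemma}
\begin{proof}
By \eqref{weights}, $\mu(\ve)\varphi(t+(1-\ve)R)\le\psi(t)\le\varphi(t+R)$. Apply (K1), and let first $R$ and then $\ve$ tend to zero.
\end{proof}

\begin{lemma}[Zeros]\label{Lzero}
Let $0<\ve<1/2$. For all sufficiently small $R$, the function $H$ has a zero in the disc $|s-\sigma_*|<\ve\sigma_*$.
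\end{lemma}
\begin{proof}
For $|z-1|<\ve$ put $h_R(z)=R\log|H(\sigma_*z)/\psi(0)|$. By Lemmas \ref{Lpos} and \ref{Lshort}, $h_R\le\kappa+1$ for small $R$, and $h_R(z)\ge0$ for real $z$. We examine $h_R$ on the two sides of $z=1$.

\emph{Let $z>1$.} A grid point $t$ satisfies $t=0$ or $t\ge\dt$, and hence
\[
\frac\kappa R-\frac\kappa{R+t}=\frac{\kappa t}{R(R+t)}\le\sigma_*t .
\]
For grid points $t\le4R$, Lemma \ref{Lshort} therefore gives $e^{-\sigma_*t}\psi(t)\le e^{-(\kappa-o(1))/R}$. For $t\ge4R$, the bound $\psi(t)\le e^{t+R}\hat k(1)$ gives $e^{-\sigma_*t}\psi(t)\le Ce^{-2\kappa/R}$. We insert these bounds into the formula for $H$. If $\dt>0$, we sum the geometric series and use $(1-e^{-x})/(1-e^{-y})\le x/y$ for $x\ge y>0$. In both cases,
\[
H(\sigma_*z)\le\frac z{z-1}\,e^{-(\kappa-o(1))/R},\qquad\text{so}\qquad h_R(z)\to0 .
\]

\emph{Let $z<1$.} Put $a=(1-z)/2$, and let $t$ be the smallest grid point with $t\ge aR$. Then $t\le aR+\dt\le2R$ and $(R+\dt)/(R+t)\ge1/(1+a)\ge z+a$. Lemmas \ref{Lpos} and \ref{Lshort} give
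\[
h_R(z)\ge R\Bigl(\frac\kappa R-\frac\kappa{R+t}-z\sigma_*t\Bigr)-o(1)
=R\sigma_*t\Bigl(\frac{R+\dt}{R+t}-z\Bigr)-o(1)\ge\frac{\kappa a^2}2-o(1).
\]

Suppose now that $H$ has no zero in the disc, for some sequence of parameters with $R\to0$. The functions $\kappa+1-h_R$ are then nonnegative and harmonic in $|z-1|<\ve$, and they are bounded at the center. By Harnack's inequality, a subsequence of $h_R$ converges locally uniformly to a harmonic function. This limit is real analytic on $(1-\ve,1+\ve)$. It vanishes to the right of $1$ and is positive to the left, which is impossible.
\end{proof}

\begin{lemma}[Growth]\label{Lgrow}
Let $H(s_0)=0$ with $\re s_0\ge1$. If $y\in L^1(0,T)$ and $m*y=q$ on $(0,T)$, then
\[
\|y\|_{L^1(0,T)}\ge\frac{e^{(\re s_0-1)T}}{e\,\hat k(1)}\Bigl|\int_0^Te^{-s_0t}q(t)\,dt\Bigr| .
\]
\end{lemma}
\begin{proof}
Extend $y$ by zero. The transform of $m*y$ vanishes at $s_0$, so the integral on the right equals $-\int_T^\infty e^{-s_0t}(m*y)\,dt$. Its modulus is at most $e^{-(\re s_0-1)T}H(1)\|y\|_{L^1}$.
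\end{proof}

\begin{lemma}[Zero-free half plane]\label{Lfree}
Assume also {\rm(K2)}, and let $0<\ve<1/2$. There is a constant $C_\ve\ge1$ such that, for small $R$ and with $\sigma=(1+\ve)(1-\ve)^{-2}\sigma_*+C_\ve$,
\[
|H(s)|\ge\frac{\psi(0)}{2(\sigma+1)}\qquad(\re s\ge\sigma+1).
\]
\end{lemma}
\begin{proof}
By (K2), we can choose $C_\ve$ so that $k(\tau)\le((1+\ve)\kappa\tau^{-2}+C_\ve-1)\varphi(\tau)$ for all $\tau>0$. In $\psi'(t)=\int k(t+\rho)\,d\eta(\rho)$, we use this bound where $t+\rho\ge(1-\ve)(t+R)$. The remaining values of $\rho$ occur only if $t<R/\ve$. For these, (K1), (K2) and Lemma \ref{Lshort} give, for small $R$,
\[
k(t+\rho)\le\exp\Bigl(-\frac{\kappa-o(1)}{(1-\ve)(t+R)}\Bigr)\le\psi(t).
\]
Hence
\[
\frac{\psi'(t)}{\psi(t)}\le\frac{1+\ve}{(1-\ve)^2}\,\frac\kappa{(t+R)^2}+C_\ve\qquad(t\ge0).
\]
The integral of $\kappa/(t+R)^2$ over a grid cell is at most $\sigma_*\dt$. It follows that $e^{-\sigma t}\psi(t)$ is nonincreasing on the grid, also when $\dt=0$.

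We finish with the argument of Enestr\"om, Kakeya and P\'olya \cite{Pol}. For $\dt>0$ put $\alpha=e^{\sigma\dt}$ and
\[
Q(s)=(1-\alpha\zeta)\sum_{n\ge0}\psi(t_n)\zeta^n=\psi(0)-\sum_{n\ge1}\bigl(\alpha\psi(t_{n-1})-\psi(t_n)\bigr)\zeta^n .
\]
For $\dt=0$ put
\[
Q(s)=(s-\sigma)\int_0^\infty e^{-st}\psi\,dt=\psi(0)-\int_0^\infty e^{-st}(\sigma\psi-\psi')\,dt .
\]
In both cases $Q$ is $\psi(0)$ minus the transform of a positive measure. Thus $|Q(s)|\ge Q(\sigma+1)$ for $\re s\ge\sigma+1$. Since $\psi\ge\psi(0)$, the first expression for $Q$ gives $Q(\sigma+1)\ge\psi(0)/(\sigma+1)$. Finally $|Q|\le2|H|$, because $|s-\sigma|\le|s|$ and $|1-\alpha\zeta|\le|1-\zeta|+1-|\zeta|\le2|1-\zeta|$.
\end{proof}

\begin{lemma}[Filter]\label{Lfilter}
For $\re s>0$, the function $G$ in \eqref{G} satisfies
\[
e^{-\Lambda\re\sqrt s}\le|G(s)|\le\min\bigl(1,e^{K-\Lambda\re\sqrt s}\bigr).
\]
On the imaginary axis, $G(i\omega)=e^{-iK\gamma(\omega/\Omega)}$ for $|\omega|<\Omega$, and $|G(i\omega)|=e^{K-\Lambda\sqrt{|\omega|/2}}$ for $|\omega|\ge\Omega$.
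\end{lemma}
\begin{proof}
The function $\re g$ is the Poisson integral of $(\sqrt{|\xi|}-1)_+$, and $\re\sqrt{2s}$ is that of $\sqrt{|\xi|}$. Hence $\max(0,\re\sqrt{2s}-1)\le\re g(s)\le\re\sqrt{2s}$. It remains to note that $K\sqrt{2s/\Omega}=\Lambda\sqrt s$.
\end{proof}

\section{Proof of main results}\label{S5}

\subsection{Proof of Theorem \ref{T1} and Corollary \ref{C1}}

By Lemma \ref{Lzero}, $H$ has a zero $s_0=(1+o(1))\sigma_*$. Since $1/R=o(\sigma_*)$, Lemma \ref{Lgrow} shows that a solution of $m*y=q$ satisfies $\|y\|_{L^1(0,T)}\ge e^{(1-o(1))\sigma_*T}$ whenever
\begin{equation}\label{crit}
\Bigl|\int_0^Te^{-s_0t}q(t)\,dt\Bigr|\ge e^{-C/R}
\end{equation}
for a constant $C$.

\emph{Part (a).} For $f=1$ we have $q=Ff=1$. The integral in \eqref{crit} is $(1-e^{-s_0T})/s_0$, and the lower bound follows. Under (K2), Lemma \ref{Lfree} and the Paley--Wiener theorem give
\[
\|Bf\|_{L^2(0,T)}\le\frac{2(\sigma+1)}{\psi(0)}\,e^{(\sigma+1)T}\|Ff\|_{L^2(0,T)} .
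\]
Here $\|Ff\|_\infty\le\|f\|_\infty$, $\psi(0)\ge e^{-C/R}$, and $\ve$ is arbitrary. This proves the upper bound.

\emph{Part (b).} Extend $u_\Delta$ by zero to $t<0$. Then $k*u_\Delta=\varphi*du_\Delta$, and so
\[
F(k*u_\Delta)(t)=\int\psi([t]-\tau)\,du_\Delta(\tau),
\]
where $\psi$ is defined by \eqref{normal} also for negative arguments. The part of the integral with $\tau\le[t]$ equals $(m*u_\Delta)(t)$. Writing the increments of $u$ in the remaining part as integrals, we find that $y=B(k*u_\Delta)-u_\Delta$ solves
\begin{equation}\label{erreq}
m*y=q,\qquad q(t)=\int_0^R\theta(\rho)\,u'([t]+\rho)\,d\rho,\qquad\theta(\rho)=\psi(-[\rho]-\dt)\ge0 .
\end{equation}
Since $\dt\le R/2$, we have $\theta(\rho)\ge\psi(-3R/4)\ge\mu(1/8)\varphi(R/8)$ for $\rho\le R/4$. Therefore
\begin{equation}\label{M}
M:=\int_0^R\theta\ge\frac R4\,\mu(1/8)\,\varphi(R/8)\ge e^{-C/R}.
\end{equation}
If $\varpi$ is the modulus of continuity of $u'$, then $|q(t)-Mu'(0)|\le M\varpi(t+R)$. As $\re s_0\sim|s_0|\to\infty$, we obtain
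\[
\int_0^Te^{-s_0t}q(t)\,dt=\frac M{s_0}\bigl(u'(0)+o(1)\bigr).
\]
Thus \eqref{crit} holds. Since $u-u_\Delta$ is bounded, (b) follows.

\emph{Part (c).} Take $u(t)=t$, so that $q=M$ in \eqref{erreq}. Let $U$ be the mollification of $u_\Delta$ by a smooth probability density supported in $(0,h)$, where $h=e^{-A/R}$. The variation of $u_\Delta$ on $[0,T+1]$ is at most $T+1$, so $\|U-u_\Delta\|_{L^1(0,T+1)}\le(T+1)h$. As $k$ is locally bounded, $y=B(k*U)-u_\Delta$ solves $m*y=M+O(h)$. By \eqref{M}, condition \eqref{crit} holds once $A$ is fixed large enough. For small $R$ and every $p$ we then have
\[
\|B(k*U)\|_{L^1(0,T)}\ge e^{\sigma_*T/2},\qquad\|U\|_{C^p[0,T+1]}\le C_p\,e^{pA/R}.
\]
The continuous linear maps $u\mapsto B(k*u)$ are therefore not equicontinuous on the Fr\'echet space $C^\infty[0,T+1]$. The Banach--Steinhaus theorem gives (c).

\emph{The corollary.} In view of (b) and (c), it suffices to bound the error for $u(t)=t$ from below when $R\ge R_1>0$. Then $M$ is bounded below by the first inequality in \eqref{M}. Since $|u-u_\Delta|\le\dt$, equation \eqref{erreq} gives $m*(B(k*u)-u_\Delta)=M+O(\dt)$. Using $m([0,T])\le\varphi(T+1)$, we obtain
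\[
\|B(k*u)-u\|_{L^1(0,T)}\ge c-C\dt,\qquad c>0 .
\]
On the other hand, no step function on the grid is closer to $u$ in $L^1(0,T)$ than $c'\dt$, with $c'>0$. The two bounds together give a positive lower bound. \qed

\subsection{Proof of Theorem \ref{T2}}

Constants below do not depend on $\delta$, and unmarked norms are those of $L^2(\mathbb R)$. We use $\re\sqrt s\ge\sqrt{|s|/2}$ for $\re s\ge0$. By (K3), for any $L_-<L<L_+$,
\begin{equation}\label{kbounds}
|\hat k(s)|\le Ce^{-L_-\re\sqrt s},\qquad|s|^p/|\hat k(s)|\le Ce^{L_+\re\sqrt s}\qquad(\re s\ge1).
\end{equation}

\emph{Upper bound for $\beta>1/\pi$.} Put $W(s)=G(s-1)/\hat k(s)$. Since $\Lambda>L$ and $|\sqrt s-\sqrt{s-1}|\le1$, Lemma \ref{Lfilter} and \eqref{kbounds} give
\begin{equation}\label{W}
|s|^p|W(s)|\le Ce^K\qquad(\re s>1).
\end{equation}
In particular, the first step of \eqref{alg} is causal, and the method has look-ahead $R$.

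For $t\le-R$, the phase in the definition of $b$ is $-\Omega|t|\Phi(x)$, where
\[
\Phi(x)=x-\frac D{|t|}\,\frac{\gamma(x)}{\gamma'(0)} .
\]
By \eqref{x0}, $\Phi'\ge1-\vartheta$ on the support of $\chi$, and all derivatives of $\Phi$ are bounded there uniformly in $t$ and $\delta$. Repeated integration by parts gives $|b(t)|\le C_N\Omega(\Omega|t|)^{-N}$ for every $N$. As $\Omega R\asymp K$, we get $\int_{-\infty}^{-R}|b|\le CK^{-2p}$.

We have $\tilde b(\omega)=\chi(\omega/\Omega)/G(i\omega)$. The Fourier transform $b_R$ of $b\,1_{(-R,\infty)}$ is therefore uniformly bounded, and
\[
|b_R(\omega)G(i\omega)-1|\le CK^{-2p}+|\chi(\omega/\Omega)-1|\le CK^{-2p}(1+|\omega|^p).
\]
Data beyond $T+1$ do not affect $v$ on $(0,T)$, so we may replace them by $k*u$. Plancherel's theorem on the line $\re s=1$ now yields
\[
\|v-u\|_{L^2(0,T)}\le C\bigl(K^{-2p}\|e^{-t}u\|_{H^p}+e^K\delta\bigr)\le C(\lambda^{-2p}+\delta^\ve).
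\]

\emph{Upper bound for $\beta\ge0$.} Take $\Lambda=2L$ and $K=\lambda/2$. For small $\delta$, the function $1/G$ is holomorphic and uniformly bounded on $|s|\le2K$. Let $P$ be its Taylor polynomial of degree $p-1$ at $0$. Cauchy's estimates and $|G(i\omega)|\le1$ give
\[
|P(i\omega)G(i\omega)-1|\le C(|\omega|/K)^p\qquad(\omega\in\mathbb R).
\]
By \eqref{W}, the method $\hat v(s)=P(s-1)W(s)\hat f^\delta(s)$ has look-ahead zero and error at most $C(\lambda^{-p}+\delta^{1/2})$.

\emph{Lower bound for arbitrary methods.} This bound is standard (compare \cite{Tau}), and we recall the argument. Take a real Gevrey function $0\ne\chi_0\in C_c^\infty(0,T)$ with $|\tilde\chi_0(\omega)|\le Ce^{-|\omega|^{2/3}}$. Put
\[
u(t)=c\,\omega_0^{-p}e^t\chi_0(t)\cos(\omega_0t),\qquad\omega_0=A\lambda^2 .
\]
For small $c$ we have $u\in\mathcal U$ and $\|u\|\asymp\omega_0^{-p}$. Splitting the frequencies at $|\omega|=\omega_0/2$ and using \eqref{kbounds}, we find $\|e^{-t}(k*u)\|\le Ce^{-c'\sqrt{\omega_0}}$. For large $A$, the data $f^\delta=0$ are thus compatible with both $u$ and $-u$. Hence every method has worst-case error at least $\|u\|\asymp\lambda^{-2p}$.

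\emph{Lower bound for $\beta<1/\pi$.} Choose $\ve\in(0,1)$ with $(1-\ve)^2>\pi\beta(1+\ve)$, and set $\Lambda=(1-\ve)L$ and $K=(1+\ve)\lambda$. By \eqref{delay}, $a:=D-R$ is a positive constant divided by $K$. Let $\sigma=1+2K/T$, so that $\sigma D\le C$.

Fix a real function $0\ne\chi_1\in C_c^\infty(0,1)$, and define
\[
z(t)=\chi_1\Bigl(\frac{t-T}a\Bigr),\qquad\tilde y(\omega)=\overline{G(i\omega)}\,\tilde z(\omega),\qquad u_0(t)=e^{\sigma(t-T)}y(t).
\]
The symbol $\overline{G(i\omega)}=G(-i\omega)$ is anticausal, so the real function $y$ vanishes for $t>T+a$. Moreover $\|y^{(j)}\|\le\|z^{(j)}\|\le CK^{j-1/2}$, and therefore $\|u_0\|_{H^p}\le CK^{p-1/2}$.

We first show that $u_0$ is almost invisible before time $T$. Put $V(s)=\hat k(s)/G(s-\sigma)$. We have $\re\sqrt s\ge\re\sqrt{s-\sigma}$ for $\re s\ge\sigma$. By Lemma \ref{Lfilter} and \eqref{kbounds} with $L_-=\Lambda$, the function $V$ is bounded in $\re s>\sigma$, and $|V(\sigma+i\omega)|\le Ce^{-K}$ for $|\omega|\ge\Omega$. The Fourier transform of $e^{-\sigma(t-T)}(k*u_0)$ is
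\[
V(\sigma+i\omega)\,\tilde z(\omega)-V(\sigma+i\omega)\bigl(1-|G(i\omega)|^2\bigr)\tilde z(\omega).
\]
The first term is the transform of a function supported in $t\ge T$. The second vanishes for $|\omega|<\Omega$, so its norm is at most $Ce^{-K}$. Hence
\[
\|k*u_0\|_{L^2(-\infty,T)}\le Ce^{-K}.
\]

Next we cut $u_0$ off at negative times. Fix a smooth $\chi_2$ with values in $[0,1]$, equal to $0$ for $t\le0$ and to $1$ for $t\ge T/2$. Then
\[
\|e^{T-t}(1-\chi_2)u_0\|\le e^{-(\sigma-1)T/2}\|y\|\le Ce^{-K}.
\]
Convolution with $k$ increases this weighted norm at most by the factor $\hat k(1)$. For a small constant $c>0$ and small $\delta$, the function $u=cK^{1/2-p}\chi_2u_0$ therefore lies in $\mathcal U$ and satisfies
\begin{equation}\label{hidden}
\|k*u\|_{L^2(0,T)}\le Ce^{-K}\le\delta .
\end{equation}

Finally we show that $u$ is not small before time $T-R$. For $|\omega|\le\Omega/2$,
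\[
\overline{G(i\omega)}=\exp\bigl(i\omega D+O(K|\omega|^3/\Omega^3)\bigr).
\]
At $\omega=x/a$ with $x$ fixed, the remainder is $O(K^{-2})$. Since $|G|\le1$, dominated convergence gives $\|y-z(\cdot+D)\|=o(\|z\|)$. The function $z(\cdot+D)$ is supported in $(T-D,T-R)$. On this interval $\chi_2=1$ and $e^{\sigma(t-T)}\ge e^{-\sigma D}$, which is bounded below. As $\|z\|\asymp K^{-1/2}$, it follows that
\[
\|u\|_{L^2(0,T-R)}\ge c'K^{-p}.
\]
By \eqref{hidden}, the data $\pm(k*u)1_{(T,T+1)}$ are compatible with $\pm u$. They coincide on $(0,T)$, so any method with look-ahead $R$ returns the same function on $(0,T-R)$ for both. Its error is at least $c'K^{-p}$ for one of the two signs. \qed

\section{Analysis of Beck's method in higher dimensions}\label{S6}

Let $\mathcal O\subset\mathbb R^d$ be a bounded Lipschitz domain. Consider $w_t=\Delta w$ in $\mathcal O$, with zero initial temperature and an unknown surface temperature $w=u(t)$ on $\partial\mathcal O$. A sensor at $x_*\in\mathcal O$ records $f=w(x_*,\cdot)=k*u$. Put $L=\operatorname{dist}(x_*,\partial\mathcal O)$.

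\begin{theorem}[Divergence in higher dimensions]
The lower bounds in Theorem \ref{T1}\,{\rm(a)} and {\rm(b)}, the statement {\rm(c)} and Corollary \ref{C1} hold for this problem.
\end{theorem}
\begin{proof}
We verify (K1). Let $w$ be the solution for $u=1$, extended by zero to $t<0$, so that $\varphi=w(x_*,\cdot)$. By the maximum principle, $w$ is nondecreasing in $t$ and $0\le w\le1$. By interior regularity, $\varphi$ is smooth. Thus $k=\varphi'\ge0$ is continuous and $\hat k(1)\le1$.

The limit in (K1) is Varadhan's formula \cite{Var}, which has a short proof here. Given $0<\ve<1$, choose unit vectors $e_1,\dots,e_N$ with $\max_ix\cdot e_i\ge(1-\ve)|x|$ for all $x$. The function
\[
\sum_{i=1}^N\erfc\Bigl(\frac{(1-\ve)L-(x-x_*)\cdot e_i}{2\sqrt t}\Bigr)
\]
is a nonnegative solution of the heat equation, and it is at least $1$ on the sphere $|x-x_*|=L$. Comparison in the ball gives $\varphi(t)\le N\erfc\bigl((1-\ve)L/(2\sqrt t)\bigr)$.

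In the other direction, $w$ dominates the solution in $\mathbb R^d$ whose initial value is the indicator function of the complement of $\mathcal O$. This complement contains a ball that lies within distance $L+\ve$ of $x_*$. Hence $\varphi(t)\ge c_\ve t^{-d/2}e^{-(L+\ve)^2/(4t)}$. Letting $t$ and then $\ve$ tend to zero proves (K1).
\end{proof}

\section{Conclusions}

We proved that Beck's method, in its discrete and in its continuous form, is not a convergent regularization method for the inverse heat conduction problem. For the rod, the growth rate of the errors is asymptotically $L^2/(4R(R+\dt))$. The lower bound uses only the positivity and the short-time size of the kernel, and so it extends to higher dimensions. We also showed that sequential methods can converge with the optimal order, and that the look-ahead needed for this is $L^2/(\pi\log(1/\delta))$ to leading order.

The divergence result concerns a frozen flux and positive weights satisfying \eqref{weights}. It does not cover signed weights or higher-order specifications of the flux. The borderline case $\beta=1/\pi$ in Theorem \ref{T2} is also left open. Our results are asymptotic, and we have not tested the algorithm \eqref{alg} numerically.

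\end{document}
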